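\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{lem}[Theo]{Lemma}
\newtheorem{prop}[Theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{|\mathrm{D}|}
\newcommand{\QG}{(\mathrm{QG})}
\DeclareMathOperator{\dive}{div}

\title[The critical quasi-geostrophic equation]
{A short proof of global well-posedness for the critical quasi-geostrophic equation in $\dot B^0_{\infty,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Abidi and Hmidi that the critical dissipative quasi-geostrophic equation is globally well-posed for large data in $\dot B^0_{\infty,1}(\RR^2)$. One pointwise inequality leads to a global a priori bound in the critical norm itself, so that no local theory in the critical space is needed.
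\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem for the dissipative quasi-geostrophic equation in the plane,
$$
\QG\qquad
\left\{
\begin{array}{l}
\partial_t\theta+v\cdot\nabla\theta+\D^\alpha\theta=0,\\
\theta(0)=\theta^0.
\end{array}
\right.
$$
Here $\D=\sqrt{-\Delta}$, and the real unknown $\theta$ is a temperature carried by the divergence free velocity
$$
v=R^\perp\theta:=\nabla^\perp\D^{-1}\theta .
$$
The model comes from the study of rotating stratified fluids, see \cite{CMT}.

Global regularity for $\alpha>1$ is classical \cite{CW}. For the critical exponent $\alpha=1$ it was first obtained for data that are small in $L^\infty$ \cite{CCW}. The smallness was removed by Kiselev, Nazarov and Volberg \cite{KNV} for smooth periodic data, and by Caffarelli and Vasseur \cite{CaV} for data in $L^2$. Further proofs appear in \cite{KN,CV,CTV}. The shortest we know of is the recent one of Caselli \cite{Cas}, again for smooth periodic data.

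From now on $\alpha=1$. The equation is then invariant under the scaling $\theta\mapsto\theta(\lambda t,\lambda x)$, for which the Besov space $\dot B^0_{\infty,1}$ is critical. As in \cite{AH}, this space is defined by completing the Schwartz class. Our purpose is to give a simple proof of the main theorem of that paper.

\begin{Theo}[Abidi--Hmidi]\label{main}
For every $\theta^0\in\dot B^0_{\infty,1}(\RR^2)$, the problem $\QG$ has exactly one solution in
$$
\CC(\RR_+;\dot B^0_{\infty,1})\cap L^1_{\mathrm{loc}}(\RR_+;\dot B^1_{\infty,1}).
$$
\end{Theo}

The original proof has four stages. A local solution is built by iteration in the critical space, using a linear estimate proved in Lagrangian coordinates. This solution is shown to become smooth, a blow-up criterion is derived for it, and its gradient is bounded by the method of \cite{KNV}. Wang and Zhang \cite{WZ} later obtained the linear estimate from a maximum principle for dyadic blocks, and one could adapt \cite{CTV} or \cite{Cas} to the plane for the gradient bound. These substitutions shorten the first and last stages, but all four remain.

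We replace this scheme by a single a priori estimate. It is valid from time zero, and it involves only the critical norm and the uniform continuity of the datum.

\begin{Theo}\label{apriori}
There are absolute constants $\varepsilon,c>0$ with the following property. Let $\theta$ be a smooth solution of $\QG$ on $[0,T^*)$, and let $M,\delta>0$ satisfy
\begin{equation}\label{hyp}
\|\theta^0\|_\infty\le M,\qquad
|\theta^0(x)-\theta^0(y)|\le\varepsilon\quad\text{whenever }|x-y|\le\delta .
\end{equation}
Then, with a constant $C_M$ depending only on $M$, we have for all $t<T^*$
$$
\|\theta(t)\|_{\dot B^0_{\infty,1}}+c\int_0^t\|\theta\|_{\dot B^1_{\infty,1}}\,d\tau
\le\|\theta^0\|_{\dot B^0_{\infty,1}}+C_M\,\frac t\delta .
$$
\end{Theo}

Theorem \ref{main} follows by density from the textbook local theory for Schwartz data. We need no iteration in the critical space, no smoothing estimate and no equation for $\nabla\theta$.

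Theorem \ref{apriori} rests on the following observation: at a point $x$ where a function $g$ is maximal, its dyadic blocks satisfy
\begin{equation}\label{key}
|\Delta_qg(x)|+|R^\perp\Delta_qg(x)|\le C\,2^{-q}\,\D g(x),\qquad q\in\ZZ .
\end{equation}
We use this twice. Taking for $g$ a block of $\theta$, we find that the numbers $a_q=\|\Delta_q\theta\|_\infty$ obey
$$
\frac{d}{dt}\sum_qa_q+c_0\sum_q2^qa_q\le C\sum_q2^qa_q^2 .
$$
Taking for $g$ an increment of $\theta$, we find that $a_q$ stays small for all time above a fixed frequency. The dissipation then absorbs the high frequencies on the right, and the low frequencies contribute a constant.

Several of the ideas are borrowed. The maximum principle for blocks is that of \cite{WZ}, and dominating a Schwartz kernel by a slowly decaying positive one is a device used by Li \cite{Li}. The two-point maximum argument comes from \cite{KNV}. Kiselev \cite{K} refined it by letting the dissipation control the velocity increment and by allowing moduli that do not vanish at the origin; see also \cite{CZV}. The second condition in \eqref{hyp} is the ``only small shocks'' property of Constantin and Vicol \cite{CV}, who propagate it with the help of an $L^p$ norm, $p<\infty$. The choice of a H\"older exponent of size $1/M$ is due to Constantin, Tarfulea and Vicol \cite{CTV}, and Proposition \ref{lower}(ii) is a counterpart, at a maximum point, of the quadratic estimates in \cite{CTV,Cas}. Absorbing small high frequencies is familiar from regularity criteria such as \cite{Dai}. What we add is the derivation of both maximum principles from \eqref{key}, and their combination into an estimate that makes the critical local theory unnecessary.

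Section 2 fixes the notation and recalls two classical facts. Section 3 proves \eqref{key} and a commutator estimate. Theorems \ref{apriori} and \ref{main} are proved in Sections 4 and 5.

\section{Preliminaries}

We write $A\lesssim B$ if $A\le CB$ with an absolute constant $C$. The space of continuous functions on $\RR^2$ that vanish at infinity is denoted by $\CC_0$, and that of $\CC^2$ functions bounded together with their first two derivatives by $\CC^2_b$.

Fix a smooth, real, radial function $\varphi$ supported in $\{1/2\le|\xi|\le2\}$ with $\sum_{q\in\ZZ}\varphi(2^{-q}\xi)=1$ for $\xi\ne0$, and set
$$
f_q=\Delta_qf=\varphi(2^{-q}\mathrm D)f,\qquad
\|f\|_{B^s}=\sum_{q\in\ZZ}2^{qs}\|f_q\|_\infty .
$$
Each of the operators $\Delta_q$ and $R^\perp\Delta_q$ is the convolution with a kernel
\begin{equation}\label{kernel}
K_q(z)=2^{2q}K(2^qz),\qquad\text{where }K\in\mathcal S\text{ and }\int K=0 .
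\end{equation}
We have $f_q=\sum_{|j-q|\le1}\Delta_jf_q$, and Bernstein's inequalities read
$$
\|R^\perp f_q\|_\infty\lesssim\|f_q\|_\infty,\qquad
2^q\|f_q\|_\infty\lesssim\|\nabla f_q\|_\infty\lesssim2^q\|f_q\|_\infty .
$$

If $f\in\CC_0$, then $\sum_{|q|\le n}f_q\to f$ uniformly, so that $\|f\|_\infty\le\|f\|_{B^0}$. The completion of $\mathcal S$ for the latter norm is therefore
$$
B^0:=\dot B^0_{\infty,1}=\{f\in\CC_0:\ \|f\|_{B^0}<\infty\}.
$$
The space $B^1:=\dot B^1_{\infty,1}$ is defined by the condition $\nabla f\in B^0$, which for $f\in B^0$ means $\|f\|_{B^1}<\infty$. The operator $R^\perp$ is bounded for both norms, and
\begin{equation}\label{lip}
\|\nabla f\|_\infty+\|\nabla R^\perp f\|_\infty\lesssim\|f\|_{B^1},\qquad f\in B^0\cap B^1 .
\end{equation}
We work in the Banach space
$$
X_T=\CC([0,T];B^0)\cap L^1([0,T];B^1).
$$
Equations are understood in the sense of distributions, with $v\cdot\nabla\theta=\dive(v\theta)$.

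A solution on $[0,T^*)$ is called \emph{smooth} if it belongs to $\CC^1([0,T^*);H^m)$ for every $m$. Since $H^3\subset B^0\cap B^1$, it then lies in $X_T$ for all $T<T^*$. The only existence result we use is the following classical one, which is equally true without dissipation.

\begin{prop}\label{local}
For $\theta^0\in\mathcal S$, the problem $\QG$ has a smooth solution on an interval $[0,T^*)$, $T^*>0$, such that either $T^*=\infty$ or
$$
\int_0^{T^*}\big(\|\nabla\theta\|_\infty+\|\nabla v\|_\infty\big)\,dt=\infty .
$$
\end{prop}

\begin{proof}
We recall the energy method; see \cite{CMT} and \cite[Chapter 3]{MB}. Let $J_n$ be the $L^2$ projection on the frequencies $|\xi|\le n$. The equation $\partial_t\theta+J_n(v\cdot\nabla\theta)+\D\theta=0$ with datum $J_n\theta^0$ is an ordinary differential equation in $J_nL^2$. Since $\dive v=0$ and $\D\ge0$, the Leibniz rule and the Gagliardo--Nirenberg inequalities give
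$$
\frac d{dt}\|\theta\|_{H^m}^2\le C_m\big(\|\nabla\theta\|_\infty+\|\nabla v\|_\infty\big)\|\theta\|_{H^m}^2 ,
$$
both for its solutions and for smooth solutions of $\QG$. The factor in parentheses is at most $C\|\theta\|_{H^3}$. The approximations are thus bounded in every $H^m$ on a time interval that depends only on $\|\theta^0\|_{H^3}$. They solve $\QG$ up to errors $O(1/n)$ in $L^2$, so the energy estimate for differences shows that they converge in $L^2$, uniformly in time. By interpolation they converge in every $H^m$. Finally, if $T^*$ and the integral in the statement are both finite, then the $H^3$ norm stays bounded and the construction continues the solution past $T^*$.
\end{proof}

We differentiate maxima in the usual way, as in \cite{CC}.

\begin{lem}\label{envelope}
Let $Z$ be a set and let $F:[0,T]\times Z\to\RR$ be $\CC^1$ in $t$, with $\partial_tF$ bounded. Suppose that $m(t)=\max_zF(t,z)$ is attained for each $t$. Then $m$ is Lipschitz and, for almost every $t$, we have $m'(t)=\partial_tF(t,z)$ at every maximizer $z$.
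\end{lem}

\begin{proof}
A supremum of uniformly Lipschitz functions is Lipschitz. Suppose that $m$ is differentiable at $t\in(0,T)$ and that $z$ is a maximizer at that time. The function $m-F(\cdot,z)$ is nonnegative and vanishes at $t$, so its derivative at $t$ is zero.
\end{proof}

The lemma applies in particular to $m(t)=\|f(t)\|_\infty=\max_{x,\pm}\pm f(t,x)$ when $f\in\CC^1([0,T];\CC_0)$.

\section{Pointwise and commutator estimates}

We begin with the inequality announced in the introduction.

\begin{lem}\label{pointwise}
If $g\in\CC^2_b$ attains its maximum at $x$, then $\D g(x)\ge0$ and \eqref{key} holds.
\end{lem}

\begin{proof}
In the standard formula
$$
\D g(x)=\frac1{2\pi}\int_{\RR^2}\frac{g(x)-g(x-z)}{|z|^3}\,dz
$$
the integrand is nonnegative, so no principal value is needed. A kernel of the form \eqref{kernel} has mean zero and satisfies $|K_q(z)|\lesssim2^{-q}|z|^{-3}$. Hence
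\[
|K_q*g(x)|\le\int|K_q(z)|\,\big(g(x)-g(x-z)\big)\,dz\lesssim2^{-q}\,\D g(x).\qedhere
\]
\end{proof}

\begin{prop}\label{lower}
There are absolute constants $c_0,C_1>0$ such that the following hold.
\begin{itemize}
\item[(i)] If $f\in\CC_0$ and $g=f_q$ attains its maximum at $x$, then
$$
c_0\,2^qg(x)\le\D g(x).
$$
\item[(ii)] If $f\in B^0\cap\CC^2_b$ and $g=f-f(\cdot-h)$ attains its maximum at $x$, then
$$
|g(x)|\,|R^\perp g(x)|\le C_1|h|\,\|f\|_\infty\,\D g(x).
$$
\end{itemize}
\end{prop}

\begin{proof}
For (i), apply \eqref{key} to the three terms of $g=\sum_{|j-q|\le1}\Delta_jg$. In case (ii), the mean value theorem and Bernstein's inequalities show that the left side of \eqref{key} is also at most $C2^q|h|\|f\|_\infty$. Summing over $q$, we get
\begin{align*}
|g(x)|+|R^\perp g(x)|
&\lesssim\sum_q\min\big\{2^q|h|\|f\|_\infty,\ 2^{-q}\D g(x)\big\}\\
&\lesssim\big(|h|\,\|f\|_\infty\,\D g(x)\big)^{1/2}.\qedhere
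\end{align*}
\end{proof}

The next lemma is a form of the standard product and commutator estimates, see \cite[Chapter 2]{BCD}.

\begin{lem}\label{commutator}
Let $v\in B^0$ be a divergence free vector field and let $f\in B^0\cap B^1$. Then
\begin{align}
\|v\cdot\nabla f\|_{B^0}&\lesssim\|v\|_{B^0}\|f\|_{B^1},\label{prod}\\
\sum_q\big\|[\Delta_q,v\cdot\nabla]f\big\|_\infty&\lesssim\sum_{j,k}2^{\min(j,k)}\|v_j\|_\infty\|f_k\|_\infty .\label{comm}
\end{align}
\end{lem}

\begin{proof}
The series $v=\sum v_j$ and $\nabla f=\sum\nabla f_k$ converge absolutely in $L^\infty$. It is thus enough to consider one pair $v_j,f_k$, normalized by $\|v_j\|_\infty=\|f_k\|_\infty=1$, and to prove that
$$
P:=\sum_q\|\Delta_q(v_j\cdot\nabla f_k)\|_\infty\lesssim2^k,\qquad
Q:=\sum_q\big\|[\Delta_q,v_j\cdot\nabla]f_k\big\|_\infty\lesssim2^{\min(j,k)}.
$$

Since $v_j\cdot\nabla f_k=\dive(v_jf_k)$, the term of index $q$ in $P$ is at most $C\min(2^k,2^q)$. By the support of the Fourier transform, only the indices with $|q-\max(j,k)|\le3$ contribute when $|j-k|\ge3$, and only those with $q\le k+4$ contribute when $|j-k|\le2$. In both cases $P\lesssim2^k$.

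If $j\ge k-2$, then
$$
Q\le P+\sum_{|q-k|\le1}\|\nabla\Delta_qf_k\|_\infty\lesssim2^k\lesssim2^{\min(j,k)} .
$$
If $j\le k-3$, only the indices with $|q-k|\le3$ contribute to $Q$. For these, with $K_q$ the kernel of $\Delta_q$,
$$
[\Delta_q,v_j\cdot\nabla]f_k(x)=\int K_q(z)\,\big(v_j(x-z)-v_j(x)\big)\cdot\nabla f_k(x-z)\,dz .
$$
This is bounded by $C2^{-q}\|\nabla v_j\|_\infty\|\nabla f_k\|_\infty\lesssim2^j$.
\end{proof}

\section{Proof of Theorem \ref{apriori}}

Each part of Proposition \ref{lower} gives a maximum principle. The first concerns dyadic blocks. We state it for a linear equation, since it will also give uniqueness.

\begin{prop}\label{linear}
Let $\theta,v\in X_T$ satisfy $\dive v=0$ and
$$
\partial_t\theta+v\cdot\nabla\theta+\D\theta=f,
$$
where $f=\dive G$ for some $G\in\CC([0,T];\CC_0)$. Then for $t\le T$
\begin{align*}
\|\theta(t)\|_{B^0}+c_0\int_0^t\|\theta\|_{B^1}\,d\tau
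&\le\|\theta(0)\|_{B^0}+\int_0^t\|f\|_{B^0}\,d\tau\\
&\quad+C\int_0^t\sum_{j,k}2^{\min(j,k)}\|v_j\|_\infty\|\theta_k\|_\infty\,d\tau .
\end{align*}
\end{prop}

\begin{proof}
The identity $\partial_t\theta_q=\Delta_q\dive(G-v\theta)-\D\Delta_q\theta$ shows that $\theta_q$ belongs to $\CC^1([0,T];\CC_0)$. We rewrite it as
$$
\partial_t\theta_q+v\cdot\nabla\theta_q+\D\theta_q=f_q-[\Delta_q,v\cdot\nabla]\theta .
$$
At a point where $\pm\theta_q=\|\theta_q\|_\infty$, the transport term vanishes. Lemma \ref{envelope} and Proposition \ref{lower}(i) therefore give, for almost every $t$,
$$
\frac d{dt}\|\theta_q\|_\infty+c_02^q\|\theta_q\|_\infty\le\|f_q\|_\infty+\big\|[\Delta_q,v\cdot\nabla]\theta\big\|_\infty .
$$
Integrate in time, sum over $q$ and use \eqref{comm}.
\end{proof}

The second maximum principle concerns increments.

\begin{prop}\label{increments}
Let $\theta$ be a smooth solution of $\QG$ with $\|\theta^0\|_\infty\le M$, and set $\beta=1/(1+C_1M)$. Then $\|\theta(t)\|_\infty\le M$ for all $t$, and for every $L>0$ the function
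$$
\Phi(t)=\sup_{x,y\in\RR^2}\big\{\theta(t,x)-\theta(t,y)-L|x-y|^\beta\big\}
$$
is nonincreasing.
\end{prop}

\begin{proof}
At a maximum point of $\pm\theta$ we have $\partial_t(\pm\theta)=-\D(\pm\theta)\le0$. The first claim thus follows from Lemma \ref{envelope}.

Taking $x=y$ shows that $\Phi\ge0$. The supremum is always attained. Indeed, if $\Phi(t)=0$ it is attained on the diagonal. If $\Phi(t)>0$, then $|x-y|$ is bounded along a maximizing sequence, and the two points cannot go to infinity together because $\theta(t)\in\CC_0$. By Lemma \ref{envelope}, it suffices to show that $\partial_t\theta(t,x)-\partial_t\theta(t,y)\le0$ at a maximizer $(x,y)$. We may assume that $h:=x-y\ne0$.

The function $g=\theta-\theta(\cdot-h)$ attains its maximum at $x$, and $g(x)\ge L|h|^\beta$. Differentiating the expression in braces with respect to $x$ and to $y$, we find
$$
\nabla\theta(x)=\nabla\theta(y)=p:=\beta L|h|^{\beta-2}h,\qquad\text{so that}\quad|p|\le\beta\,\frac{g(x)}{|h|}.
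$$
Since $v(x)-v(y)=R^\perp g(x)$, the equation and Proposition \ref{lower}(ii) yield
\begin{align*}
\partial_t\theta(x)-\partial_t\theta(y)
&=-p\cdot R^\perp g(x)-\D g(x)\\
&\le(\beta C_1M-1)\,\D g(x)\le0 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
Put $a_q(t)=\|\theta_q(t)\|_\infty$. We have $\|v_j\|_\infty\lesssim a_j$ and, by Young's inequality,
$$
\sum_{j,k}2^{\min(j,k)}a_ja_k=\sum_{j,k}2^{-|j-k|/2}\,(2^{j/2}a_j)(2^{k/2}a_k)\lesssim\sum_q2^qa_q^2 .
$$
Proposition \ref{linear} with $f=0$ then provides an absolute constant $C_2$ such that
\begin{equation}\label{quadratic}
\|\theta(t)\|_{B^0}+c_0\int_0^t\|\theta\|_{B^1}\,d\tau\le\|\theta^0\|_{B^0}+C_2\int_0^t\sum_q2^qa_q^2\,d\tau .
\end{equation}
Let $K$ be the kernel of $\Delta_0$, and define the absolute constants
$$
C_3=\int(1+|z|)\,|K(z)|\,dz,\qquad\varepsilon=\frac{c_0}{4C_2C_3}.
$$

We apply Proposition \ref{increments} with $L=2M\delta^{-\beta}$. Assumption \eqref{hyp} gives $\Phi(0)\le\varepsilon$, so for all $t<T^*$ and all $x,z$
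$$
|\theta(t,x-z)-\theta(t,x)|\le\varepsilon+2M\big(|z|/\delta\big)^\beta .
$$
Integrating these increments against $K_q$, which has mean zero, we obtain
$$
a_q\le C_3\big(\varepsilon+2M(2^q\delta)^{-\beta}\big).
$$
Hence $C_2a_q\le c_0/2$ as soon as $2^q\ge\lambda:=\delta^{-1}(2M/\varepsilon)^{1/\beta}$. For the other indices we use $a_q\le C_3M$ and $\sum_{2^q<\lambda}2^q\le2\lambda$. Altogether,
$$
C_2\sum_q2^qa_q^2\le\frac{c_0}2\,\|\theta\|_{B^1}+2C_2C_3^2M^2\lambda .
$$
Inserting this in \eqref{quadratic} proves the theorem, with $c=c_0/2$ and
\[
C_M=2C_2C_3^2M^2(2M/\varepsilon)^{1+C_1M}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

We first estimate the difference of two solutions. Together with Theorem \ref{apriori}, this shows that the solution map extends from $\mathcal S$ to $B^0$.

\subsection{Uniqueness and stability}
Let $\theta,\bar\theta\in X_T$ solve the equation, and let $v=R^\perp\theta$. The difference $w=\theta-\bar\theta$ satisfies
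$$
\partial_tw+v\cdot\nabla w+\D w=-R^\perp w\cdot\nabla\bar\theta=-\dive(\bar\theta\,R^\perp w).
$$
We apply Proposition \ref{linear}, bounding the source term by \eqref{prod} and $2^{\min(j,k)}$ by $2^j$:
$$
\|w(t)\|_{B^0}+c_0\int_0^t\|w\|_{B^1}\,d\tau
\le\|w(0)\|_{B^0}+C\int_0^t\big(\|\theta\|_{B^1}+\|\bar\theta\|_{B^1}\big)\|w\|_{B^0}\,d\tau .
$$
By Gronwall's lemma,
\begin{equation}\label{stability}
\|\theta-\bar\theta\|_{X_T}\lesssim\|\theta(0)-\bar\theta(0)\|_{B^0}\,
\exp\Big(C\int_0^T\big(\|\theta\|_{B^1}+\|\bar\theta\|_{B^1}\big)\,d\tau\Big).
\end{equation}
This proves uniqueness.

\subsection{Global existence}
Let $\theta^0\in B^0$. Since $\theta^0$ is uniformly continuous, there is $\delta>0$ such that $|\theta^0(x)-\theta^0(y)|\le\varepsilon/2$ whenever $|x-y|\le\delta$. Let $\mathcal U$ be the open ball of $B^0$ with center $\theta^0$ and radius $\varepsilon/4$. Every element of $\mathcal U$ satisfies \eqref{hyp} with this $\delta$ and with $M=\|\theta^0\|_\infty+\varepsilon$.

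Consider the smooth solutions given by Proposition \ref{local} for data in $\mathcal U\cap\mathcal S$. Theorem \ref{apriori} and \eqref{lip} rule out $T^*<\infty$, so they are global. The same theorem shows that they form a bounded subset of $X_T$ for each $T>0$. By \eqref{stability}, the map from data to solutions is therefore Lipschitz from $\mathcal U\cap\mathcal S$, with the $B^0$ norm, into $X_T$. By density it extends to a Lipschitz map from $\mathcal U$ into $X_T$.

Convergence in $X_T$ implies uniform convergence of $\theta$, $v$ and $v\theta$ on $[0,T]\times\RR^2$. The image of $\theta^0$ is thus a solution of $\QG$ on $[0,T]$. By uniqueness, the solutions obtained for different values of $T$ agree, and they define a solution in
$$
\CC(\RR_+;\dot B^0_{\infty,1})\cap L^1_{\mathrm{loc}}(\RR_+;\dot B^1_{\infty,1}).
$$
This proves Theorem \ref{main}, and shows in addition that the solution depends on its datum in a locally Lipschitz way. \qed

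\end{document}
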